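\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bfseries Tuza's Conjecture under a Fractional Gap\\ or an Edge-Count Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(G)$, $\tau(G)$ and $\tau^*(G)$ be the triangle packing number, the triangle covering number and the fractional triangle covering number of a graph $G$. Tuza conjectured that $\tau(G)\le2\nu(G)$. Equivalently, $\tau(G)\ge(2-\eta)\tau^*(G)$ should imply $\nu(G)\ge(1-\eta/2)\tau^*(G)$. We prove this implication for all graphs with $2\eta\ln(2/\eta)$ in place of $\eta/2$. Thus the conjecture holds asymptotically whenever Krivelevich's bound $\tau\le2\tau^*$ is asymptotically tight, with no assumption on the density. We also prove that, for an absolute constant $K$ and every $c\ge1$, the conjecture holds for all $n$-vertex graphs with $e(G)\ge n^2/4-cn$ and $\nu(G)\ge Kc^2$. Any smaller exponent of $c$ would imply the full conjecture.
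\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{triangle packing} of $G$ is a set of triangles no two of which share an edge, and a \emph{triangle cover} is an edge set whose deletion destroys all triangles. Write $\nu(G)$ for the largest size of a packing and $\tau(G)$ for the smallest size of a cover. Clearly $\nu(G)\le\tau(G)\le3\nu(G)$. The following conjecture dates from 1981; see~\cite{Tuz90}.

\begin{conjecture}[Tuza]\label{conj}
For every graph $G$, we have $\tau(G)\le2\nu(G)$.
\end{conjecture}

Haxell~\cite{Hax99} proved the inequality with $66/23$ in place of $2$. Yi~\cite{Yi26}, Wang~\cite{Wan26} and Vuong~\cite{Vuo26} lowered this to $63/22$, $165/59$ and $8/3$, respectively.

A \emph{fractional triangle cover} is a function $f:E(G)\to[0,1]$ whose values on each triangle sum to at least $1$. Let $\tau^*(G)$ be the least total weight of such a function, so that $\nu(G)\le\tau^*(G)\le\tau(G)$. Krivelevich~\cite{Kri95} showed that
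\[
\tau^*(G)\le2\nu(G)\qquad\text{and}\qquad\tau(G)\le2\tau^*(G).
\]
Conjecture~\ref{conj} says that the product of the two gaps $\tau^*/\nu$ and $\tau/\tau^*$ is also at most $2$. In particular, when one gap is close to $2$, the other should be close to $1$.

Haxell, Kostochka and Thomass\'e~\cite{HKTa} settled the case $\tau^*/\nu\approx2$ in this asymptotic sense, by showing that such a graph has a maximum packing consisting mostly of triangles in edge-disjoint copies of $K_4$. The other extreme, $\tau/\tau^*\approx2$, contains two quite different families for which the conjecture is asymptotically tight. These are the joins of a vertex with a triangle-free graph of small independence number~\cite{HKTb}, and the dense graphs of Baron and Kahn~\cite{BK16}. When $\tau$ is quadratic in the number of vertices, the theorem of Haxell and R\"odl~\cite{HR01} gives $\nu=(1-o(1))\tau^*$. For sparser graphs, we know of no earlier result showing that $\tau/\tau^*\to2$ forces $\nu/\tau^*\to1$. The bound of~\cite{Vuo26} gives only $\nu\ge(3/4-o(1))\tau^*$.

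The conjecture can be restated in these terms.

\begin{proposition}\label{prop:equiv}
Conjecture~\ref{conj} holds if and only if, for every $0<\eta\le1$, every graph $G$ with $\tau(G)\ge(2-\eta)\tau^*(G)$ satisfies $\nu(G)\ge(1-\eta/2)\tau^*(G)$.
\end{proposition}

\begin{proof}
Under the conjecture, $\nu(G)\ge\tau(G)/2\ge(1-\eta/2)\tau^*(G)$. Conversely, let $G$ contain a triangle and put $\eta_0=2-\tau(G)/\tau^*(G)\in[0,1]$. Take $\eta=\eta_0$ if $\eta_0>0$, and let $\eta\to0$ otherwise. This gives $\nu(G)\ge(1-\eta_0/2)\tau^*(G)=\tau(G)/2$.
\end{proof}

Our first theorem proves this statement up to a factor $O(\ln(2/\eta))$ in the error term.

\begin{theorem}\label{thm:gap}
Let $0<\eta\le1$. Every graph $G$ with $\tau(G)\ge(2-\eta)\tau^*(G)$ satisfies
\[
\nu(G)\ge\Bigl(1-2\eta\ln\frac2\eta\Bigr)\tau^*(G).
\]
\end{theorem}

Hence $\tau=(2-o(1))\tau^*$ implies $\tau=(2+o(1))\nu$. Theorem~\ref{thm:gap} imposes no condition on the order, density or codegrees of $G$, and its proof uses neither regularity nor the nibble method.

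Liu and Zeng~\cite{LZ26} considered a different reformulation. They observed that Conjecture~\ref{conj} is equivalent to its restriction, for every fixed $c$, to large $n$-vertex graphs with at least $n^2/4-cn$ edges, and they proved this restriction for $c<2$. Our second theorem treats every $c$, apart from graphs with a bounded packing number. It also allows $c$ to grow with $n$.

\begin{theorem}\label{thm:edges}
There is an absolute constant $K$ with the following property. If $c\ge1$ and $G$ is an $n$-vertex graph with
\[
e(G)\ge\frac{n^2}{4}-cn\qquad\text{and}\qquad\nu(G)\ge Kc^2,
\]
then $\tau(G)\le2\nu(G)$.
\end{theorem}

It follows that each value of $c$ can be established by a finite verification, if the conjecture is true.

\begin{corollary}\label{cor:finite}
Let $c\ge1$. If Conjecture~\ref{conj} holds for all graphs on at most $6Kc^2$ vertices, then it holds for all $n$-vertex graphs with at least $n^2/4-cn$ edges, for every $n$.
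\end{corollary}

The exponent in Theorem~\ref{thm:edges} is the best that can be obtained without proving the whole conjecture.

\begin{proposition}\label{prop:exponent}
Suppose that Theorem~\ref{thm:edges} remains true with $K'c^{2-a}$ in place of $Kc^2$, for some constants $a,K'>0$. Then Conjecture~\ref{conj} is true.
\end{proposition}

Conjecture~\ref{conj} itself remains open, and we do not improve the general coefficient $8/3$.

\medskip
\noindent\textbf{Notation.}
We write $e(G)=|E(G)|$. For disjoint $U,W\subseteq V(G)$, the numbers of edges inside $U$ and between $U$ and $W$ are $e_G(U)$ and $e_G(U,W)$. For $F\subseteq E(G)$, the graph $G-F$ arises by deleting the edges of $F$. A set $B\subseteq E(G)$ is a \emph{double cover} of $G$ if every triangle has at least two edges in $B$. We put $[h]=\{1,\ldots,h\}$. We use freely that deleting at most half of the edges of a graph makes it bipartite, so that $\tau(G)\le e(G)/2$.

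\section{Key lemmas}

We start with four known results. None of them is needed for Theorem~\ref{thm:gap}.

\begin{lemma}[Haxell--R\"odl~\cite{HR01}]\label{lem:HR}
For every $\xi>0$ there is $n_0$ such that every graph $G$ on $n\ge n_0$ vertices satisfies $\tau^*(G)-\nu(G)\le\xi n^2$.
\end{lemma}

\begin{lemma}[Haxell--Kohayakawa~\cite{HK98}]\label{lem:HK}
If $G$ is tripartite, then $\tau(G)\le1.956\,\nu(G)$.
\end{lemma}

\begin{lemma}[Liu--Zeng~{\cite[Lemma~2.4]{LZ26}}]\label{lem:LZ}
Let $0<\beta<1/2$, and let $B$ be a double cover of an $n$-vertex graph $G$ with $|B|\ge\beta n^2$. Then $\tau(G)\le|B|-\beta^3n^2/36$.
\end{lemma}

\begin{lemma}[Behrend; see Alon~\cite{Alo02}]\label{lem:Behrend}
For fixed $h\ge2$ and $N\to\infty$, there is a set $\Lambda\subseteq[N]$ of size $N^{1-o(1)}$ in which every solution of $\lambda_1+\cdots+\lambda_h=h\lambda_0$ has $\lambda_0=\lambda_1=\cdots=\lambda_h$.
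\end{lemma}

The next lemma finds a double cover of size close to $\tau(G)$, after few deletions, whenever $\tau(G)$ is close to $2\tau^*(G)$. It is an integrated form of the threshold argument in~\cite[Section~3]{LZ26}, which goes back to~\cite{Kri95}.

\begin{lemma}\label{lem:round}
Let $G$ be a graph and put $\Delta=2\tau^*(G)-\tau(G)$. There are a set $S\subseteq E(G)$ and a double cover $B$ of $G-S$ such that
\[
|B|+5|S|\le\tau(G)+4\Delta\qquad\text{and}\qquad|S|\le\Delta.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau(G)$, and let $f$ be a minimum fractional triangle cover. For $0<t\le1$, put $N(t)=|\{e:f(e)\ge t\}|$. Then $\tau^*(G)=\int_0^1N(t)\,dt$.

Let $0<s\le1/3$. The edges with $f(e)\ge1/3$ form a triangle cover, so $N(s)\ge\tau$. Also, a triangle containing an edge of weight less than $s$ contains an edge of weight at least $(1-s)/2$. We therefore obtain a triangle cover by taking all edges of weight at least $(1-s)/2$, together with at most half of the edges with weight in $[s,(1-s)/2)$, chosen so that the remaining edges with weight in this interval form a bipartite graph. Thus
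\[
N(s)+N\Bigl(\frac{1-s}2\Bigr)\ge2\tau.
\]
Integrating over $s\in(0,1/3]$ gives $\int_0^{1/3}N+2\int_{1/3}^{1/2}N\ge2\tau/3$. Hence
\[
\begin{aligned}
\Delta&\ge\int_0^{1/3}\bigl(N(t)-\tau\bigr)\,dt+2\int_{1/2}^1N(t)\,dt\\
&\ge\int_0^{1/4}\bigl(N(\theta)-\tau+4N(1-2\theta)\bigr)\,d\theta.
\end{aligned}
\]
So some $\theta\in(0,1/4)$ satisfies $N(\theta)+4N(1-2\theta)\le\tau+4\Delta$. Put
\[
S=\{e:f(e)\ge1-2\theta\},\qquad B=\{e:\theta\le f(e)<1-2\theta\}.
\]
If two edges of a triangle have weight less than $\theta$, then the third belongs to $S$. Thus $B$ is a double cover of $G-S$, and $|B|+5|S|=N(\theta)+4N(1-2\theta)\le\tau+4\Delta$. Since $|B|+|S|\ge\tau$, we also get $|S|\le\Delta$.
\end{proof}

We need the following consequence of K\"onig's theorem.

\begin{lemma}\label{lem:match}
Let $\Gamma$ be a bipartite graph with a nonempty part $L$. Let $I$ be a nonempty subset of $L$ minimizing $|N_\Gamma(I)|/|I|$. Then $\Gamma$ has a matching of size $\min\{|I|,|N_\Gamma(I)|\}$ between $I$ and $N_\Gamma(I)$.
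\end{lemma}

\begin{proof}
Put $\rho=|N_\Gamma(I)|/|I|$. Suppose that $I_1\subseteq I$ and $N_1\subseteq N_\Gamma(I)$ together meet all edges incident with $I$. Then $N_\Gamma(I\setminus I_1)\subseteq N_1$, so
\[
|I_1|+|N_1|\ge|I_1|+\rho|I\setminus I_1|\ge\min\{1,\rho\}\,|I|.
\]
K\"onig's theorem gives the required matching.
\end{proof}

The main step is to turn a nearly minimum double cover into a packing that uses almost all of its edges, two per triangle. For $D>0$, define
\[
\varphi_D(t)=
\begin{cases}
0,&t\le D,\\
t-D-D\ln(t/D),&t\ge D.
\end{cases}
\]
This function is convex and differentiable, with $\varphi_D'(t)=1-D/t$ for $t\ge D$.

Matchings in the neighborhood of a vertex have been used for Tuza's conjecture in~\cite{ABT12,Pul15,MPT20}. In those arguments the neighborhood has to be bipartite or to satisfy a K\"onig-type condition. Here the neighborhoods are arbitrary. We use only the bipartite graph between the two kinds of edges at a vertex, and the maximum-cut bound supplies a vertex at which this graph is almost balanced.

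\begin{lemma}\label{lem:pack}
Let $B$ be a double cover of a graph $G$, and let $D>0$ and $t$ be real numbers with $\tau(G)\ge t$ and $|B|\le t+D$. Then $2\nu(G)\ge\varphi_D(t)$.
\end{lemma}

\begin{proof}
Fix $D$ and use induction on $|B|$. There is nothing to prove if $t\le D$, which includes the case $B=\varnothing$. Suppose that $t>D$.

Call the edges of $B$ \emph{blue} and all other edges \emph{red}. Deleting a red edge that lies in no triangle changes neither $\tau$ nor $\nu$, so we may assume that every red edge lies in a triangle. Let $r$ be the number of red edges. Since $|B|+r\ge2\tau(G)\ge2t$, we have
\[
r\ge t-D>0\qquad\text{and}\qquad\frac{|B|}{r}\le\frac{t+D}{t-D}.
\]
Let $R_v$ and $B_v$ be the sets of red and blue edges at a vertex $v$. As $\sum_v|R_v|=2r$ and $\sum_v|B_v|=2|B|$, there is a vertex $v$ with $R_v\ne\varnothing$ and $|B_v|/|R_v|\le|B|/r$.

Let $\Gamma$ be the bipartite graph with parts $R_v$ and $B_v$ in which $vx\in R_v$ is adjacent to $vy\in B_v$ when $xy\in E(G)$. In a triangle through a red edge the other two edges are blue. Hence every member of $R_v$ has a neighbor in $\Gamma$. Choose a nonempty $I\subseteq R_v$ minimizing $\rho=|N_\Gamma(I)|/|I|$. Then
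\begin{equation}\label{eq:rho}
0<\rho\le\frac{t+D}{t-D}.
\end{equation}

By Lemma~\ref{lem:match}, there is a matching of size $\mu=\min\{|I|,|N_\Gamma(I)|\}\ge1$ between $I$ and $N_\Gamma(I)$. It corresponds to a set $\mathcal M$ of $\mu$ edge-disjoint triangles through $v$. Let $Y$ consist of $N_\Gamma(I)$ and the $\mu$ edges opposite to $v$ in these triangles. All edges of $Y$ are blue, and $|Y|=|N_\Gamma(I)|+\mu$. If $\rho\le1$, then $2\mu=|Y|$. If $\rho>1$, then $2\mu=2|Y|/(1+\rho)$. In both cases~\eqref{eq:rho} gives
\begin{equation}\label{eq:step}
2\mu\ge\Bigl(1-\frac Dt\Bigr)|Y|=\varphi_D'(t)\,|Y|.
\end{equation}

Put $G'=G-Y$. Every triangle of $G$ containing an edge of $I$ contains an edge of $N_\Gamma(I)$, so no edge of $I$ lies in a triangle of $G'$. All edges of $\mathcal M$ belong to $I\cup Y$. Therefore $\mathcal M$ can be added to any triangle packing of $G'$, and
\[
\nu(G)\ge\nu(G')+\mu.
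\]
Moreover, $B\setminus Y$ is a double cover of $G'$, and
\[
\tau(G')\ge t-|Y|,\qquad|B\setminus Y|\le(t-|Y|)+D.
\]
The induction hypothesis, \eqref{eq:step} and the convexity of $\varphi_D$ now give
\[
2\nu(G)\ge\varphi_D(t-|Y|)+\varphi_D'(t)\,|Y|\ge\varphi_D(t).\qedhere
\]
\end{proof}

We next treat graphs that are close to complete bipartite. The initial partition below is the one used in~\cite{Fur15,LZ26}. The additional point is that every edge inside a part, away from a small exceptional set, can be given a triangle of its own.

\begin{lemma}\label{lem:near}
Let $c\ge1$, and let $G$ be an $n$-vertex graph with $e(G)\ge n^2/4-cn$. Put $d=cn+3\nu(G)$. If $d\le n^2/20000$, then
\[
\tau(G)\le1.956\,\nu(G)+80000\,\frac{d^2}{n^2}.
\]
\end{lemma}

\begin{proof}
Since $d\ge n$, we have $n\ge20000$. Delete the edges of a maximum triangle packing from $G$. The resulting graph $H$ is triangle-free, and $e(H)\ge n^2/4-d$. Let $V_1$ be the neighborhood of a vertex of maximum degree in $H$, and let $V_2=V(G)\setminus V_1$. The set $V_1$ is independent in $H$, so
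\[
e(H)+e_H(V_2)=\sum_{u\in V_2}d_H(u)\le|V_1||V_2|\le\frac{n^2}4.
\]
It follows that
\[
e_H(V_2)\le d,\qquad|V_1||V_2|-e_H(V_1,V_2)\le2d,\qquad|V_1|,|V_2|\ge\frac n2-\sqrt d\ge0.49n.
\]

Call a pair of vertices \emph{bad} if it is an edge of $G$ inside $V_1$ or $V_2$, or a non-edge of $G$ between $V_1$ and $V_2$. There are at most $d+3\nu(G)\le2d$ bad pairs of the first kind and at most $2d$ of the second. Let $A$ be the set of vertices lying in more than $n/50$ bad pairs. Then
\begin{equation}\label{eq:A}
|A|\le\frac{400d}{n}\le\frac n{50}.
\end{equation}
Put $X=V_1\setminus A$ and $Y=V_2\setminus A$, so that $|X|,|Y|\ge0.47n$. Let $F$ be the set of edges of $G$ inside $X$ or inside $Y$, and note that $|F|\le2d$. We claim that
\begin{equation}\label{eq:add}
\nu(G)\ge\nu(G-F)+|F|.
\end{equation}

Start with a maximum triangle packing $\mathcal P$ of $G-F$, and process the edges of $F$ one at a time. For each edge we add a triangle containing it, whose third vertex, called the \emph{apex}, lies in the other one of $X,Y$. A vertex is \emph{full} once it has been an apex at least $n/100$ times, and we never choose a full vertex as an apex. At any time there are at most $100|F|/n\le n/100$ full vertices.

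Fix $x\in X\cup Y$, and count the edges between $X$ and $Y$ at $x$ that are already used. A triangle of $\mathcal P$ containing such an edge has its third vertex in $A$, so $\mathcal P$ uses at most $|A|\le n/50$ of them. The added triangles use at most $n/50$ of them with $x$ as an endpoint of an edge of $F$, and at most $2(n/100+1)$ with $x$ as the apex. In addition, $x$ has at most $n/50$ non-neighbors in the other part. Hence, for the current edge $xx'\in F$, at most
\[
2\Bigl(\frac{4n}{50}+2\Bigr)+\frac n{100}<0.47n
\]
vertices of the other part are unavailable as an apex. The process can therefore be completed, which proves~\eqref{eq:add}.

Deleting the edges inside $A$ from $G-F$ leaves a tripartite graph. By Lemma~\ref{lem:HK} and~\eqref{eq:add},
\[
\tau(G)\le|F|+\frac{|A|^2}2+1.956\,\nu(G-F)\le1.956\,\nu(G)+\frac{|A|^2}2.
\]
The lemma follows from~\eqref{eq:A}.
\end{proof}

The last lemma is a standard crown reduction, of the kind used in kernels for triangle packing; see~\cite{Yan14}.

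\begin{lemma}\label{lem:kernel}
If $\tau(G)>2\nu(G)$, then $G$ has a subgraph $H$ with $\tau(H)>2\nu(H)$ and fewer than $6\nu(G)$ vertices.
\end{lemma}

\begin{proof}
Let $H$ be a minimal subgraph of $G$ with $\tau(H)>2\nu(H)$. Every vertex of $H$ lies in a triangle. Let $\mathcal P$ be a maximum triangle packing of $H$, and let $U$ be the set of vertices outside its triangles. It suffices to show that $|U|<3\nu(H)$, so suppose otherwise.

In every triangle through a vertex $u\in U$, the edge opposite to $u$ is an edge of $\mathcal P$. Join $u$ to all these edges to form a bipartite graph $\Gamma$, and choose $I\subseteq U$ as in Lemma~\ref{lem:match}. As $\mathcal P$ has at most $|U|$ edges, the set $Y=N_\Gamma(I)$ satisfies $1\le|Y|\le|I|$. Hence $Y$ can be matched into $I$, which gives $|Y|$ edge-disjoint triangles. No vertex of $I$ lies in a triangle of $H-Y$. Therefore
\[
\nu(H)\ge\nu(H-Y)+|Y|\qquad\text{and}\qquad\tau(H)\le\tau(H-Y)+|Y|.
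\]
Thus $\tau(H-Y)>2\nu(H-Y)$, contrary to the choice of $H$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $\tau$, $\tau^*$ and $\nu$ for the parameters of $G$. We may assume that $\tau>0$. The function $2\eta\ln(2/\eta)$ is concave and exceeds $1$ at both $\eta=2/5$ and $\eta=1$, so we may also assume that $\eta\le2/5$. Put
\[
\delta=\frac{4\eta}{2-\eta}\in(0,1].
\]
The hypothesis $\tau^*\le\tau/(2-\eta)$ says that $\Delta=2\tau^*-\tau\le\delta\tau/4$.

Take $S$ and $B$ from Lemma~\ref{lem:round}, and put
\[
t=\tau-|S|,\qquad D=\delta\tau-|S|.
\]
Since $|S|\le\delta\tau/4$, we have $0<D\le\delta\tau$. Also $t-D=(1-\delta)\tau\ge0$ and $\tau(G-S)\ge t$, while
\[
|B|\le\tau+\delta\tau-5|S|\le t+D.
\]
Lemma~\ref{lem:pack}, applied to $G-S$, gives
\[
2\nu\ge(1-\delta)\tau-D\ln\Bigl(1+\frac{(1-\delta)\tau}{D}\Bigr).
\]
For fixed $b\ge0$, the function $D\ln(1+b/D)$ is nondecreasing in $D>0$. Replacing $D$ by $\delta\tau$, we obtain
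\[
2\nu\ge\Bigl(1-\delta\ln\frac e\delta\Bigr)\tau.
\]
The coefficient on the right is nonnegative. Using $\tau\ge(2-\eta)\tau^*$, the identity $(1-\eta/2)\delta=2\eta$ and the bound $\delta\ge2\eta$, we get
\[
\frac{\nu}{\tau^*}\ge\Bigl(1-\frac\eta2\Bigr)\Bigl(1-\delta\ln\frac e\delta\Bigr)
\ge1-2\eta\Bigl(\frac14+\ln\frac{e}{2\eta}\Bigr)
\ge1-2\eta\ln\frac2\eta,
\]
where the last step uses $5/4\le2\ln2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Put $\beta=10^{-8}$ and $\xi=\beta^3/300$. Let $n_0$ be given by Lemma~\ref{lem:HR} for this $\xi$, and set $K=\max\{10^7,n_0^2\}$. Since $n^2\ge\nu(G)\ge K$, we have $n\ge n_0$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: $\nu(G)>\beta n^2$.}

This case is essentially due to Liu and Zeng~\cite{LZ26}; we include the short deduction. Suppose that $\tau(G)>2\nu(G)$. By Lemma~\ref{lem:HR},
\[
\Delta=2\tau^*(G)-\tau(G)<2\xi n^2.
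\]
Take $S$ and $B$ from Lemma~\ref{lem:round}. Then $|B|\ge\tau(G)-|S|\ge2\beta n^2-2\xi n^2\ge\beta n^2$. Applying Lemma~\ref{lem:LZ} to $G-S$ gives
\[
\tau(G)\le|S|+|B|-\frac{\beta^3n^2}{36}\le\tau(G)+8\xi n^2-\frac{\beta^3n^2}{36}<\tau(G),
\]
which is impossible.

\medskip
\noindent\textbf{Case 2: $\nu(G)\le\beta n^2$.}

Here $c^2\le10^{-7}\nu(G)\le10^{-15}n^2$. Thus $d=cn+3\nu(G)$ is less than $n^2/20000$, and
\[
\frac{d^2}{n^2}\le2c^2+\frac{18\,\nu(G)^2}{n^2}\le3.8\cdot10^{-7}\,\nu(G).
\]
By Lemma~\ref{lem:near}, $\tau(G)\le(1.956+0.0304)\nu(G)\le2\nu(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A counterexample $G$ with at least $n^2/4-cn$ edges has $\nu(G)<Kc^2$ by Theorem~\ref{thm:edges}. By Lemma~\ref{lem:kernel}, it contains a counterexample on fewer than $6Kc^2$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exponent}]
We combine the Ruzsa--Szemer\'edi construction, in the form used in~\cite{Alo02}, with the padding argument of~\cite{LZ26}. Suppose that a graph $F$ on $[h]$ satisfies $\tau(F)>2\nu(F)$. Let $N$ be large, and take $\Lambda\subseteq[N]$ from Lemma~\ref{lem:Behrend}.

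Define a graph $F'$ on $[h]\times[(h+1)N]$ as follows. For each $x\in[N]$ and $\lambda\in\Lambda$, place a copy of $F$ in which the vertex $i$ is $(i,x+i\lambda)$. An edge determines $x$ and $\lambda$, so the copies are edge-disjoint.

Consider a triangle of $F'$ with first coordinates $i<j<k$. The parameters $\lambda_1,\lambda_2,\lambda_3$ of its three edges satisfy
\[
(j-i)\lambda_1+(k-j)\lambda_2=(k-i)\lambda_3.
\]
Adding $(h-k+i)\lambda_3$ to both sides and applying Lemma~\ref{lem:Behrend}, we see that $\lambda_1=\lambda_2=\lambda_3$. Hence the triangle lies in a single copy of $F$. It follows that $\tau(F')=N|\Lambda|\,\tau(F)$ and $\nu(F')=N|\Lambda|\,\nu(F)$.

Let $M=h(h+1)N$, and let $G$ be the disjoint union of $F'$ and $K_{r,r}$, for any $r\ge1$. With $n=M+2r$ and $c=M/2$, we have
\[
e(G)\ge r^2\ge\frac{n^2}4-cn.
\]
Moreover, $\nu(G)\ge N^{2-o(1)}\ge K'c^{2-a}$ when $N$ is large. But $\tau(G)>2\nu(G)$, contrary to the assumption.
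\end{proof}

\end{document}
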